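\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Dperf}{\mathbf{D}_{\mathrm{perf}}^{[0,2]}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}

\title[Perfectness of pseudorigid Iwasawa cohomology]{A short proof of perfectness for the Iwasawa cohomology of pseudorigid families of $(\varphi,\Gamma)$-modules}
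\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jain's theorem that the Iwasawa complex of a pseudorigid family of $(\varphi,\Gamma)$-modules is perfect over the distribution algebra, with finitely generated coadmissible cohomology of the expected rank. The proof rests on one exact sequence, which relates the complexes of $\varphi-1$ and $\psi-1$ to the kernel of $\psi$. It uses no earlier finiteness, duality or Euler characteristic theorem for $(\varphi,\Gamma)$-modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a finite extension of $\Qp$. The Iwasawa cohomology of a $p$-adic Galois representation of $K$ records its Galois cohomology over all the fields $K(\mu_{p^n})$ at once. By a theorem of Fontaine (see \cite{CC}), it can be computed from the associated $(\varphi,\Gamma_K)$-module $D$, using the complex
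$$
C_\psi^\bullet(D)=[\,D\xrightarrow{\ \psi-1\ }D\,]
$$
in degrees $1$ and $2$. Over a Robba ring with coefficients in $R$, this is a complex of modules over the distribution algebra $\Lambda_{R,(0,\infty]}(\Gamma_K)$. That algebra is the ring of functions on weight space, a finite union of open discs over $R$.

Kedlaya, Pottharst and Xiao \cite{KPX} proved that $C_\psi^\bullet(D)$ is perfect when $R$ is a $\Qp$-affinoid algebra. Extended eigenvarieties lead to the larger class of \emph{pseudoaffinoid} algebras, where $p$ may fail to be a unit. Bellovin \cite{Bel23,Bel24} developed $(\varphi,\Gamma)$-modules over such algebras, and Jain \cite{Jain} extended the perfectness theorem to them. In this article we give a short proof of the two main theorems of \cite{Jain}. In both, $p$ is odd, $R$ is any pseudoaffinoid algebra, and $D$ is a projective $(\varphi,\Gamma_K)$-module over $\Lambda_{R,(0,b_0],K}$. We put $\mu(a)=[\Gamma_{\Qp}:\Gamma_K]\,pa/(p-1)$.

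\begin{theorem}\label{thm:banach}
For all sufficiently small $b$ and all $0<a\le b/p$, the module $D_{[a,b]}^{\psi=1}$ is finitely generated over $\Lambda_{R,[\mu(a),\infty]}(\Gamma_K)$.
\end{theorem}

\begin{theorem}\label{thm:main}
Put $\Lambda=\Lambda_{R,(0,\infty]}(\Gamma_K)$.
\begin{enumerate}
\item The complex $C_\psi^\bullet(D)$ lies in $\Dperf(\Lambda)$.
\item Its cohomology groups are finitely generated and coadmissible over $\Lambda$. The group $H^1$ has rank $[K:\Qp]\rk(D)$, and $H^2$ is torsion.
\item \textup{(Euler characteristic formula)} $\chi_\Lambda(C_\psi^\bullet(D))=-[K:\Qp]\rk(D)$.
\end{enumerate}
\end{theorem}

Compatibility with base change follows at once, as do perfectness and the Euler characteristic formula for the Herr complex (Section~\ref{sec:cor}). We do not revisit the duality theorem or the results on Selmer complexes that \cite{Jain} deduces from Theorem~\ref{thm:main}.

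In \cite{Jain}, Theorem~\ref{thm:banach} is proved with an integral variant of complete continuity. Coadmissibility is then obtained for reduced $R$ by a stabilization argument. Finite generation and the rank come from specializing at maximal ideals and applying the Forster--Swan theorem, and a d\'evissage handles nilpotents. The inputs include the residue pairing, the finiteness of $D/(\psi-1)D$, and Tate duality and the Euler characteristic formula over fields. The proof in \cite{KPX} also relies on the case of a field, and on slope filtrations.

The proof below needs none of these. It starts from the exact sequence of complexes
\begin{equation}\label{eq:intro}
0\to[\,D\xrightarrow{1-\varphi}D\,]\xrightarrow{(\varphi,1)}[\,D\xrightarrow{\psi-1}D\,]\xrightarrow{1-\varphi\psi}D^{\psi=0}[-1]\to0,
\end{equation}
written on an annulus $[a,b]$. Up to quasi-isomorphism, the left term does not change as $a\to0$. The right term is a vector bundle on a matching annulus of weight space, so it changes only outside a closed disc. Hence, over that disc, the middle term does not change either. The usual Cartan--Serre argument then shows that it is perfect there, compatibly with enlarging the disc. Near the edge of the disc the left term vanishes, so the middle term is the vector bundle $D^{\psi=0}$. This gives both the rank and the uniform bound on generators that is needed to pass to all of weight space.

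The individual tools are known. The cohomology sequence of \eqref{eq:intro} is familiar from Fontaine's theory, and over a field the comparison of $D^{\psi=1}$ with $D^{\psi=0}$ near the boundary of weight space goes back to Colmez \cite{Col}. The Cartan--Serre method was applied to Herr complexes in \cite{KL} and \cite{Bel24}. Its use on closed discs of radius $\mu(a)$, together with the projector $1-\varphi\psi$, is due to Jain. The Koszul complex by which we restrict to a part of weight space is a form of the cyclotomic deformation of \cite{KPX}. Schneider and Steingart \cite{SS}, building on \cite{Ste}, use such a deformation to prove coadmissibility for Lubin--Tate modules over a field; they take the rank from a separately proved Euler characteristic formula. Lemma~\ref{lem:gen} and Proposition~\ref{prop:psi0} adapt \cite[Proposition~2.1.13 and Theorem~3.1.1]{KPX}, and Proposition~\ref{prop:action} follows \cite[\S4.1]{Jain}. We prove all three. Our contribution is Proposition~\ref{prop:key}, which obtains perfectness on discs, coadmissibility and the rank together from \eqref{eq:intro}.

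\section{Notations and structure}

The prime $p$ is odd and $\omega=p^{-1/(p-1)}$. The cyclotomic character $\chi$ identifies $\Gamma=\Gamma_{\Qp}$ with $\Zp^\times$. Put $\Gamma_n=\chi^{-1}(1+p^n\Zp)$, so that $\Gamma=\Delta\times\Gamma_1$ with $\Delta$ of order $p-1$. Fix a topological generator $\gamma$ of $\Gamma_1$, and put
$$
t=\gamma-1,\qquad \gamma_n=\gamma^{p^{n-1}}.
$$

The ring $R$ is a complete Tate $\Zp$-algebra with a Noetherian ring of definition $R_0$, formally of finite type over $\Zp$. Choose a topologically nilpotent unit $u$ of $R$ lying in $R_0$, and put $|x|=\inf\{p^{-k/p}:x\in u^kR_0\}$. All radii are rational, and all maps between Banach modules are continuous. We write $c_0(V)$ for the module of null sequences in $V$. A complex lies in $\Dperf(S)$ if it is quasi-isomorphic to a complex of finite projective $S$-modules in degrees $0,1,2$. Its Euler characteristic $\chi_S$ is the alternating sum of their ranks.

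We use the following general facts. For the first two, see \cite[\S2]{Hub} and \cite[\S\S6, 8]{Wed}. The third is the topological Mittag-Leffler theorem \cite[II.3.5]{Bou}, \cite[$0_{\mathrm{III}}$.13.2.4]{EGA}.
\begin{enumerate}
\item[(F1)] A surjection of Banach $R$-modules is open.
\item[(F2)] Let $S$ be a complete Tate ring with a Noetherian ring of definition. Finite $S$-modules have a canonical Banach topology, for which submodules are closed and linear maps are continuous. The ring of a rational subset of $\Spa S$ is again such a ring and is flat over $S$. A finite rational covering is faithfully flat.
\item[(F3)] If the maps in an inverse sequence of Banach modules $V_n$ have dense image, then $\varprojlim^1V_n=0$, and $\varprojlim V_n$ has dense image in every $V_n$.
\end{enumerate}

\subsection{Structure of the paper}
Section~\ref{sec:rings} recalls the rings and proves two lemmas about modules on weight space. Section~\ref{sec:modules} describes the action of $t$ on a $(\varphi,\Gamma)$-module. Section~\ref{sec:iw} proves the theorems. The table lists the objects that recur.

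\begin{center}
\begin{tabular}{|l|l|}
\hline
$\Lambda_I$ & functions of $\pi$ on the annulus $|\pi|=\omega^r$, $r\in I$\\ \hline
$A_I$ & functions of $t$ on the annulus $|t|=\omega^{pr}$, $r\in I$\\ \hline
$A_a$, $B_a$, $A$ & the closed disc $A_{[a,\infty]}$, its collar $A_{[a,2a]}$, and the open disc\\ \hline
$M_I$, $E_I$ & one $\Delta$-isotypic part of $D_I$, and the kernel of $\psi$ on it\\ \hline
\end{tabular}
\end{center}

\section{Robba rings and their group versions}\label{sec:rings}

\subsection{Robba rings}
For $r>0$ put $|\sum c_i\pi^i|_r=\max_i|c_i|\omega^{ri}$. For $I=[a,b]$ with $0<a\le b<\infty$, let $\Lambda_I=\Lambda_{R,I}$ be the completion of $R[\pi^{\pm1}]$ for $|\cdot|_I=\max(|\cdot|_a,|\cdot|_b)$. Let $\Lambda_{[a,\infty]}$ be the completion of $R[\pi]$ for $|\cdot|_a$. In both cases $\Lambda_I$ is the ring of a rational subset $U_I$ of $\Spa R\langle\pi\rangle$. Put $\Lambda_{(0,b]}=\varprojlim_a\Lambda_{[a,b]}$.

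Restriction maps are injective, and we treat them as inclusions. Rescaling the monomials by powers of $u$ shows that $\Lambda_I\cong c_0(R)$ as an $R$-module. If $I\cap I'\ne\emptyset$, separating positive and negative powers of $\pi$ gives an exact sequence
\begin{equation}\label{eq:MV}
0\to\Lambda_{I\cup I'}\to\Lambda_I\oplus\Lambda_{I'}\to\Lambda_{I\cap I'}\to0.
\end{equation}

The group $\Gamma$ acts by $g(\pi)=(1+\pi)^{\chi(g)}-1$, and $\varphi(\pi)=(1+\pi)^p-1$. Since $p$ is topologically nilpotent, $\varphi^{-1}(U_I)=U_{I/p}$ for $I\subset(0,b_0]$ if $b_0$ is small. Thus $\varphi$ makes $\Lambda_{I/p}$ a free $\Lambda_I$-module with basis $(1+\pi)^i$, $0\le i<p$. For general $K$, the ring $\Lambda_{R,I,K}$ of \cite[Definition~3.40]{Bel23} is, for small $b_0$, a finite free $\Lambda_I$-algebra of rank $[K(\mu_{p^\infty}):\Qp(\mu_{p^\infty})]$, compatibly with restriction. The actions of $\varphi$ and $\Gamma_K$ extend to it, and $\varphi$ has the same basis; see \cite[\S3]{Bel23} and \cite[\S2]{Bel24}.

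\subsection{Group versions}
If $G\subset\Gamma$ is open and torsion free, with generator $g$, then $\Lambda_{R,I}(G)$ is $\Lambda_I$ with $\pi$ renamed $g-1$. For any open $G\subset \Gamma$, let $G'$ be its torsion-free part and put
\begin{equation}\label{eq:index}
\Lambda_{R,[s,\infty]}(G)=\Lambda_{R,[[G:G']s,\infty]}(G')\otimes_{\ZZ[G']}\ZZ[G].
\end{equation}
For small $s$ this formula holds for every open subgroup $G'\subset G$, because passing from $g$ to $g^p$ is the substitution $\varphi$. The inverse limit over $s$ is $\Lambda_{R,(0,\infty]}(G)$. These are the conventions of \cite{Jain}.

We work with the following rings in the variable $t$:
$$
A_I=\Lambda_{R,pI}(\Gamma_1),\qquad A_a=A_{[a,\infty]},\qquad B_a=A_{[a,2a]},\qquad A=\varprojlim_aA_a .
$$
For $K=\Qp$ we have $\Lambda_{R,[\mu(a),\infty]}(\Gamma)=A_a[\Delta]$, which is a product of $p-1$ copies of $A_a$.

\begin{definition}
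Let $V$ be a Banach $R$-module with an endomorphism $t$, and let $J$ be a closed interval. Define a complex of $A_J$-modules in degrees $-1,0$ by
$$
L_J(V)=[\,A_J\hot_RV\xrightarrow{\ 1\otimes t-t\otimes1\ }A_J\hot_RV\,].
$$
For a bounded complex $V$, take the total complex. We abbreviate $L_{[a,\infty]}$ to $L_a$.
\end{definition}

The next lemma says that $L_J$ acts as restriction to the part $J$ of weight space.

\begin{lemma}\label{lem:koszul}
\leavevmode
\begin{enumerate}
\item $L_J$ preserves short exact sequences and quasi-isomorphisms.
\item If $V$ is a finite projective $A_I$-module and $I\cap J\neq\emptyset$, multiplication is a quasi-isomorphism $L_J(V)\to A_{I\cap J}\otimes_{A_I}V$.
\item If $V$ is a Banach $A_a$-module, multiplication is a quasi-isomorphism $L_a(V)\to V$, and $L_J(V)$ is acyclic for $J\subset(0,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $A_J\hot_RV\cong c_0(V)$, which is exact in $V$ by (F1). An acyclic complex of Banach modules breaks into short exact sequences, so acyclic cones stay acyclic.

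(2) We may take $V=A_I$. The ring $A_J\hot_RA_I$ is that of the rational subset $U_{pJ}\times U_{pI}$ of $\Spa R\langle t_1,t_2\rangle$. It is flat over $R\langle t_1,t_2\rangle$, so $t_2-t_1$ is a non-zero-divisor in it. The quotient by $t_2-t_1$ is the ring of the intersection of this subset with the diagonal, which is $A_{I\cap J}$.

(3) By (2), the sequence $0\to A_a\hot_RA_a\to A_a\hot_RA_a\to A_a\to0$ is exact. It splits as a sequence of Banach modules over the second factor, so it stays exact after applying $-\hot_{A_a}V$. If $J$ has right endpoint $c<a$, the operator $(t^{-1}\otimes t)^k$ on $A_J\hot_RV$ has norm $O(\omega^{p(a-c)k})$. Hence $1\otimes t-t\otimes1$ is invertible, by a geometric series.
\end{proof}

\subsection{Coadmissible modules}
A \emph{coherent sheaf} is a family of finite $A_a$-modules $N_a$, for $0<a\le a_0$, with transitive isomorphisms $A_a\otimes_{A_{a'}}N_{a'}\cong N_a$ for $a'\le a$. The limits $N=\varprojlim N_a$ are the \emph{coadmissible} $A$-modules \cite{ST}. We say that $N$ has \emph{rank} $d$ if every $N_a$ is free of rank $d$ at each associated prime of $A_a$, and that it is \emph{torsion} if it has rank $0$. The same terms apply to the rings $\Lambda_{R,[\mu(a),\infty]}(\Gamma_K)$. By (F2) and (F3), coherent sheaves form an abelian category, on which $\varprojlim^1$ vanishes and $\varprojlim$ is exact.

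\begin{lemma}\label{lem:gen}
Let $(N_a)$ be a coherent sheaf such that each $B_a\otimes_{A_a}N_a$ has $m$ generators, with $m$ independent of $a$. Then there is a surjection of sheaves $(A_a^k)\to(N_a)$ for some $k$. In particular $N$ is finitely generated. If all $N_a$ are projective, then $N$ is finite projective and $A_a\otimes_AN=N_a$.
\end{lemma}

\begin{proof}
Put $a_n=a_0/2^n$, and let $\|\cdot\|_n$ be the seminorm on $N^m$ given by a Banach norm on $N_{a_n}^m$. Let $W_n\subset N^m$ be the set of tuples that generate $B_{a_n}\otimes N_{a_n}$. By (F1), a tuple close to a generating tuple generates. So $W_n$ is open for $\|\cdot\|_n$. It is not empty, because $N[1/t]$ has dense image in $B_{a_n}\otimes N_{a_n}$ by (F3), and $t$ is a unit of $B_{a_n}$.

We claim that $W_n$ is dense for $\|\cdot\|_{n-2}$. Choose $h=u^{-i}t^j$ with $j>0$ and $|h|_{3pa_n}=1$. Then $h$ is topologically nilpotent in $A_{a_{n-2}}=A_{4a_n}$, and $h^{-1}$ is topologically nilpotent in $B_{a_n}$. Given $x\in N^m$ and $y\in W_n$, the tuple $x+h^ky=h^k(y+h^{-k}x)$ lies in $W_n$ for large $k$, and it tends to $x$ for $\|\cdot\|_{n-2}$.

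For $n=2,4,6,\dots$ we can therefore choose in turn $x_n\in W_n$, and $\rho_n>0$ such that $W_n$ contains the closed $\|\cdot\|_n$-ball of radius $\rho_n$ about $x_n$, with
$$
\|x_n-x_{n-2}\|_j\le\min(\rho_j,1/n)\qquad(j=2,4,\dots,n-2).
$$
The limit of the $x_n$ lies in $W_n$ for all even $n\geq2$. Do the same for odd $n$, and add finitely many elements of $N$ that generate $N_{a_0}$. The resulting finite set generates every $N_{a_n}$, since $A_{a_n}\to A_{a_0}\times B_{a_1}\times\dots\times B_{a_n}$ is faithfully flat.

If the $N_a$ are projective, then $\Hom(N_a,A_a^k)\to\Hom(N_a,N_a)$ is a surjection of coherent sheaves. It is surjective on limits, so the identity lifts, and $(N_a)$ is a direct summand of $(A_a^k)$.
\end{proof}

\section{$(\varphi,\Gamma)$-modules}\label{sec:modules}

\begin{definition}
A projective $(\varphi,\Gamma_K)$-module $D$ over $\Lambda_{R,(0,b_0],K}$ is a family of finite projective $\Lambda_{R,I,K}$-modules $D_I$, for closed $I\subset(0,b_0]$, compatible under base change to subintervals. It carries compatible isomorphisms $\varphi^*D_I\cong D_{I/p}$ and a continuous semilinear action of $\Gamma_K$ commuting with $\varphi$. We put $D_{(0,b]}=\varprojlim_aD_{[a,b]}$. Statements involving $\rk(D)$ assume that this rank is constant.
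\end{definition}

We are free to shrink $b_0$. For every $n\geq1$ there is a decomposition of Banach $R$-modules
\begin{equation}\label{eq:frob}
D_{I/p^n}=\bigoplus_{i\in\Zp/p^n\Zp}(1+\pi)^i\varphi^n(D_I).
\end{equation}
The operator $\psi\colon D_{I/p}\to D_I$ sends $\sum_{i=0}^{p-1}(1+\pi)^i\varphi(x_i)$ to $x_0$. It commutes with $\Gamma_K$ and with restriction. Its kernel on $D_{I/p^n}$ is the sum of the terms of \eqref{eq:frob} in which $i$ is a unit.

\emph{We take $K=\Qp$ until the last step of the proof.} Fix a primitive idempotent $e\in\Zp[\Delta]$. Put $M_I=eD_I$ and, for $I\subset(0,b_0/p]$, put $E_I=M_I^{\psi=0}$. Then
\begin{equation}\label{eq:split}
M_I=\varphi(M_{pI})\oplus E_I .
\end{equation}
The sequence \eqref{eq:MV} stays exact with $D$ in place of $\Lambda$, and hence with its direct summands $M$ and $E$.

\subsection{The action of $\gamma-1$}
Given a closed interval $I_0\subset(0,b_0]$, choose $v_1,\dots,v_m\in D_{I_0}$ and linear forms $\lambda_i\colon D_{I_0}\to\Lambda_{I_0}$ such that $x=\sum\lambda_i(x)v_i$ for all $x$. For $r\in J\subset I_0$ and $x\in D_J$, put $|x|_r=\max_i|\lambda_i(x)|_r$. Then $|\pi x|_r=\omega^r|x|_r$, and the maximum $|x|_J$ over the two endpoints of $J$ is a Banach norm on $D_J$. Let $\|\cdot\|_r$ denote the operator norm for $|\cdot|_r$.

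\begin{lemma}\label{lem:small}
There is a continuous function $\epsilon\colon\Gamma\to\mathbb R_{\ge0}$, with $\epsilon(1)=0$, such that $\|g-1\|_r\le\epsilon(g)$ for all $r\in I_0$.
\end{lemma}

\begin{proof}
The element $w_g=g(\pi)/\pi\in\Zp[[\pi]]^\times$ depends continuously on $g$. We have $|w_g^j-1|_r\le|w_g-1|_r$ for all $j\in\ZZ$, so $|gf-f|_r\le|w_g-1|_{I_0}|f|_r$ for $f\in\Lambda_J$. With $f_i=\lambda_i(x)$,
$$
gx-x=\sum_i(gf_i-f_i)\,gv_i+\sum_if_i\,(gv_i-v_i).
$$
Take for $\epsilon(g)$ the largest of the numbers $|w_g-1|_{I_0}|gv_i|_{I_0}$ and $|gv_i-v_i|_{I_0}$.
\end{proof}

\begin{proposition}\label{prop:psi0}
There is $0<b_1\le b_0/p$ with the following property. If $I=[a,c]$ and $c\le\min(pa,b_1)$, there is an isomorphism of Banach $R$-modules
$$
\theta\colon D_{pI}\xrightarrow{\ \sim\ }E_I,\qquad\theta(\pi x)=t\,\theta(x).
$$
Thus $E_I$ is a finite projective $A_I$-module of rank $\rk(D)$. Its number of generators is bounded independently of $I$, and $A_{I'}\otimes_{A_I}E_I=E_{I'}$ for $I'\subset I$.
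\end{proposition}

\begin{proof}
Take $I_0=[b_0/p^2,b_0]$, and write $I=J/p^n$ with $J\subset I_0$. Put $\delta=\omega^{-b_0}\epsilon(\gamma_n)$. If $b_1$ is small, then $n$ is large, so that $\delta<1$ and $\delta|v_i|_{I_0}<1$ for all $i$. On $D_J$ consider the operator
$$
G=(1+\pi)\gamma_n-1=\pi(1+Y),\qquad Y=\pi^{-1}(1+\pi)(\gamma_n-1).
$$
For $r\in J$ we have $\|Y\|_r\le\delta$. Hence $G$ is invertible, and $\|G^j-\pi^j\|_r\le\delta\omega^{rj}$ for all $j\in\ZZ$. We may therefore substitute $G$ into the Laurent series $f_i=\lambda_i(x)$ and define
$$
\theta_0(x)=\sum_if_i(G)\,v_i\qquad(x\in D_J).
$$
Then $\theta_0(\pi x)=G\theta_0(x)$, and $\|\theta_0-1\|_r\le\delta\max_i|v_i|_{I_0}<1$. So $\theta_0$ is an $R$-linear automorphism of $D_J$.

Put $z=p^n/(\chi(\gamma_n)-1)\in\Zp^\times$ and $\iota(x)=(1+\pi)^z\varphi^n(\theta_0x)$. Since $\gamma_n((1+\pi)^z)=(1+\pi)^z\varphi^n(1+\pi)$, we have
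\begin{equation}\label{eq:iota}
\gamma_n\iota(x)=(1+\pi)^z\varphi^n\bigl((1+G)\theta_0x\bigr)=\iota((1+\pi)x).
\end{equation}
The group $\Gamma/\Gamma_n$ permutes the summands of $D_I^{\psi=0}$ in \eqref{eq:frob} simply transitively, and $\iota(D_J)$ is one of them. Hence $E_I$ is the direct sum of the modules $e\gamma^j\iota(D_J)\cong D_J$, for $0\le j<p^{n-1}$. Using \eqref{eq:frob} for $D_{pI}=D_{J/p^{n-1}}$, we get an isomorphism
$$
\theta\colon\sum_{0\le j<p^{n-1}}(1+\pi)^j\varphi^{n-1}(x_j)\longmapsto\sum_{0\le j<p^{n-1}}e\gamma^j\iota(x_j).
$$
It satisfies $\theta((1+\pi)x)=\gamma\theta(x)$. This is clear on the summands with $j<p^{n-1}-1$, and on the last summand it is \eqref{eq:iota}.

The resulting $A_I$-module structure does not depend on any choices, because $R[t^{\pm1}]$ is dense in $A_I$. The module $D_{pI}$ is a pullback of $D_{I_0}$, so it has $m$ generators. Finally, the formula for $\theta$ commutes with shrinking $J$, which gives the last assertion.
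\end{proof}

\begin{proposition}\label{prop:action}
There is $0<b_2\le b_1$ such that, for $0<a\le b\le b_2$, the action of $R[t]$ makes $M_{[a,b]}$ a Banach $A_a$-module.
\end{proposition}

\begin{proof}
We must show that $t^k$ has norm $O(\omega^{pak})$ as $k\to\infty$. Since $M_{[a,b]}$ embeds topologically in $M_{[a,a]}\oplus M_{[b,b]}$, it is enough to treat intervals $[r,r]$.

Apply Lemma~\ref{lem:small} with $I_0=[b_1/p,b_1]$. It shows that the elements of $\ZZ[t]$ are bounded for $\|\cdot\|_r$, uniformly in $r\in I_0$. For every $n$, the ideal $(p^n,\gamma_n-1)$ of $\ZZ[t]$ contains a power of $t$. Taking $n$ large, we find $N$ such that $\|t^N\|_r\le1/2$ for all $r\in I_0$. So there is a rational $s>0$ such that $t^k$ has norm $O(\omega^{sk})$ on $M_{[r,r]}$ for all $r\in I_0$.

On $E_{[r,r]}$ the norm of $t^k$ is $O(\omega^{prk})$, by Proposition~\ref{prop:psi0}. By \eqref{eq:split} and induction, its norm on $M_{[r,r]}$ is $O(\omega^{\min(s,pr)k})$ for every $r\le b_1$. Take $b_2=\min(b_1,s/p)$.
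\end{proof}

\section{Iwasawa cohomology}\label{sec:iw}

The Iwasawa complex is $C_\psi^\bullet(D)=\varinjlim_{b\to0}[\,D_{(0,b]}\xrightarrow{\psi-1}D_{(0,b]}\,]$, in degrees $1,2$. For $0<pa\le b\le b_0/p$, define complexes in the same degrees by
$$
C_{a,b}=[\,M_{[a,b]}\xrightarrow{\psi-1}M_{[pa,b]}\,],\qquad
F_{a,b}=[\,M_{[pa,pb]}\xrightarrow{1-\varphi}M_{[pa,b]}\,].
$$
Thus $H^1(C_{a,b})=eD_{[a,b]}^{\psi=1}$. By \eqref{eq:split}, there is an exact sequence of complexes
\begin{equation}\label{eq:key}
0\to F_{a,b}\xrightarrow{(\varphi,1)}C_{a,b}\xrightarrow{1-\varphi\psi}E_{[a,b]}[-1]\to0,
\end{equation}
which is compatible with $t$ and with restriction.

\begin{lemma}\label{lem:radius}
For $b'\ge b$ and $a'\le a$, the restriction maps $C_{a,b'}\to C_{a,b}$ and $F_{a',b}\to F_{a,b}$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
We may assume $b'\le pb$ and $a\le pa'$. Both maps are injective, and their cokernels are
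$$
\frac{M_{[a,b]}}{M_{[a,b']}}\xrightarrow{\psi-1}\frac{M_{[pa,b]}}{M_{[pa,b']}}
\qquad\text{and}\qquad
\frac{M_{[pa,pb]}}{M_{[pa',pb]}}\xrightarrow{1-\varphi}\frac{M_{[pa,b]}}{M_{[pa',b]}} .
$$
Here $\psi$ induces zero, because it takes values in $M_{[pa,pb]}\subset M_{[pa,b']}$. Likewise $\varphi$ induces zero, because it takes values in $M_{[a,b]}\subset M_{[pa',b]}$. In both cases the restriction map, written $1$, is bijective by \eqref{eq:MV}.
\end{proof}

\subsection{Complete continuity}
Let $S$ be a Banach $R$-algebra. A map of Banach $S$-modules is \emph{completely continuous} if it is a limit, in operator norm, of maps that factor through finite free modules. This property is stable under sums and under composition with any map. A Banach module has \emph{property (Pr)} if it is a direct summand of $c_0(S)$, cf.\ \cite{Buz}.

Each $M_I$ has property (Pr) over $R$, being a summand of some $\Lambda_I^m$. If $I$ lies in the interior of $I'$, truncating Laurent series shows that $\Lambda_{I'}\to\Lambda_I$ is completely continuous over $R$. Hence so is $M_{I'}\to M_I$. Both properties are preserved by $S\hot_R-$.

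The next lemma is the classical argument of Cartan--Serre and Kiehl \cite{Kie}.

\begin{lemma}\label{lem:CS}
Let $f\colon X'\to X$ be a quasi-isomorphism between complexes of $S$-modules with property (Pr), in degrees $0,1,2$. If $f$ is completely continuous in each degree, then $X$ is homotopy equivalent, through continuous maps and homotopies, to a complex of finite projective $S$-modules in degrees $0,1,2$.
\end{lemma}

\begin{proof}
By (F1), every surjection onto a module with property (Pr) splits. So a bounded acyclic complex of such modules is contractible, and a quasi-isomorphism between bounded complexes of them is a homotopy equivalence. Composing $f$ with a homotopy inverse gives
$$
1_X=dh+hd+\kappa,\qquad\kappa\text{ completely continuous}.
$$
Every complex homotopy equivalent to $X$ satisfies an identity of the same form.

We argue by descending induction on $i$, starting from $i=2$, and assuming that $X^j$ is finite free for $j>i$. On $X^i$ the map $hd+\kappa$ is then completely continuous. Write it as $\alpha\beta+\eta$, with $\beta\colon X^i\to S^k$, $\alpha\colon S^k\to X^i$ and $\|\eta\|<1$. Since $dh+\alpha\beta=1-\eta$ is invertible, the map $(d,\alpha)\colon X^{i-1}\oplus S^k\to X^i$ is surjective, and hence split.

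If $i=0$, this makes $X^0$ a summand of $S^k$, and we are done. If $i>0$, replace $X^{i-1}\to X^i$ by its pullback $X^{i-1}\times_{X^i}S^k\to S^k$, with neighbouring differentials $(d,0)$ and $d\alpha$. The terms of the new complex have property (Pr), and it maps quasi-isomorphically to $X$. Its term in degree $i$ is finite free, so the induction continues.
\end{proof}

\subsection{Coadmissibility and perfectness}

\begin{proposition}\label{prop:key}
Let $0<pa\le b\le b_2/p$.
\begin{enumerate}
\item The complex $C_{a,b}$ lies in $\Dperf(A_a)$.
\item For $a'\le a$, restriction induces isomorphisms $A_a\otimes_{A_{a'}}H^i(C_{a',b})\cong H^i(C_{a,b})$.
\item We have $B_a\otimes_{A_a}H^1(C_{a,b})\cong E_{[a,2a]}$ and $B_a\otimes_{A_a}H^2(C_{a,b})=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that, for $a/p\le a'\le a$, both maps in
\begin{equation}\label{eq:stable}
L_a(C_{a',b})\longrightarrow L_a(C_{a,b})\longrightarrow C_{a,b}
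\end{equation}
are quasi-isomorphisms. For the second map, use Proposition~\ref{prop:action} and Lemma~\ref{lem:koszul}(3). For the first, \eqref{eq:key} and Lemmas~\ref{lem:radius} and~\ref{lem:koszul}(1) reduce us to the map $L_a(E_{[a',b]})\to L_a(E_{[a,b]})$. The exact sequence
$$
0\to E_{[a',b]}\to E_{[a',a]}\oplus E_{[a,b]}\to E_{[a,a]}\to0
$$
reduces us further to $L_a(E_{[a',a]})\to L_a(E_{[a,a]})$. Proposition~\ref{prop:psi0} and Lemma~\ref{lem:koszul}(2) identify this map with the identity of $E_{[a,a]}$.

(1) The restriction map $L_a(C_{a/p,pb})\to L_a(C_{a,b})$ is a quasi-isomorphism, by Lemma~\ref{lem:radius} and \eqref{eq:stable}. It is completely continuous over $A_a$, since every interval shrinks at both ends. By Lemma~\ref{lem:CS}, $L_a(C_{a,b})$ is homotopy equivalent to a complex of finite projective $A_a$-modules in degrees $0,1,2$. Now (1) follows from \eqref{eq:stable}.

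Because of this homotopy equivalence, the ordinary and the completed base change of $L_a(C_{a,b})$ to any Banach $A_a$-algebra are homotopy equivalent. For $J\subset[a,\infty]$ the ring $A_J$ is flat over $A_a$, so
\begin{equation}\label{eq:loc}
A_J\otimes_{A_a}H^i(C_{a,b})\cong H^i(L_J(C_{a,b})).
\end{equation}

(2) We may assume $a'\ge a/p$. Apply \eqref{eq:loc} to $C_{a',b}$ with $J=[a,\infty]$, and then apply \eqref{eq:stable}. The composite isomorphism is induced by restriction, since the restriction map $C_{a',b}\to C_{a,b}$ is $A_{a'}$-linear.

(3) Take $J=[a,2a]$ in \eqref{eq:loc}. By Lemma~\ref{lem:radius} we may assume $b=pa$. The terms of $F_{a,pa}$ are Banach $A_{pa}$-modules by Proposition~\ref{prop:action}, and $2a<pa$. So $L_J(F_{a,pa})$ is acyclic by Lemma~\ref{lem:koszul}(3). Then \eqref{eq:key}, Lemma~\ref{lem:koszul}(2) and Proposition~\ref{prop:psi0} give
\[
L_J(C_{a,pa})\simeq L_J(E_{[a,pa]})[-1]\simeq E_J[-1].\qedhere
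\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:banach} and~\ref{thm:main}]
Suppose first that $K=\Qp$. We may treat each idempotent $e$ separately, working over $A_a$ and $A$. Since $A_a$ is Noetherian, Theorem~\ref{thm:banach} follows from Proposition~\ref{prop:key}(1).

\emph{Coadmissibility and finite generation.} Fix $b\le b_2/p$. Put $C_a=C_{a,b}$ and
$$
C=\varprojlim_aC_a=[\,M_{(0,b]}\xrightarrow{\psi-1}M_{(0,b]}\,].
$$
By Proposition~\ref{prop:key}(1) and (2), the modules $H^i(C_a)$ form a coherent sheaf. By (F3), $\varprojlim^1$ vanishes on the terms of the $C_a$ and on their cohomology. Hence $H^i(C)=\varprojlim H^i(C_a)$, and this module is coadmissible. By Lemma~\ref{lem:radius} it does not change when $b$ decreases, so $C\to eC^\bullet_\psi(D)$ is a quasi-isomorphism. Propositions~\ref{prop:key}(3) and~\ref{prop:psi0} show that Lemma~\ref{lem:gen} applies to both cohomology sheaves. So $H^1(C)$ and $H^2(C)$ are finitely generated.

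\emph{Ranks.} Let $\mathfrak p\subset A_a$ be an associated prime, say the annihilator of $x$. Since $A_a\subset B_a$, the ideal $\mathfrak pB_a\cap A_a$ kills $x$, so it equals $\mathfrak p$. Hence some prime $\mathfrak q$ of $B_a$ lies over $\mathfrak p$, and $(A_a)_{\mathfrak p}\to(B_a)_{\mathfrak q}$ is faithfully flat. By Proposition~\ref{prop:key}(3), $H^1(C_a)_{\mathfrak p}$ is free of rank $\rk(D)$ and $H^2(C_a)_{\mathfrak p}=0$.

\emph{Perfectness.} Choose $k$ elements of $M_{(0,b]}$ whose classes generate every $H^2(C_a)$. They define maps $A_a^k\to C_a^2$. Put $Z_a=C_a^1\times_{C_a^2}A_a^k$. Then $[Z_a\to A_a^k]\to C_a$ is a quasi-isomorphism, so the sequence
$$
0\to H^1(C_a)\to Z_a\to A_a^k\to H^2(C_a)\to0
$$
is exact. By flatness and the five lemma, $(Z_a)$ is a coherent sheaf. Moreover $B_a\otimes Z_a\cong E_{[a,2a]}\oplus B_a^k$. Lemma~\ref{lem:gen} gives a surjection $(A_a^l)\to(Z_a)$; let $(Q_a)$ be its kernel. Then $B_a\otimes Q_a$ is a direct summand of $B_a^l$ of rank $l-k-\rk(D)$, and we have compatible quasi-isomorphisms
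$$
P_a=[\,Q_a\to A_a^l\to A_a^k\,]\longrightarrow C_a ,
$$
with $P_a$ in degrees $0,1,2$. For every $A_a$-module $V$, Proposition~\ref{prop:key}(1) gives
$$
\Tor_1^{A_a}(Q_a,V)=H^{-1}(C_a\otimes^{\mathbf L}_{A_a}V)=0 .
$$
So $Q_a$ is projective. By Lemma~\ref{lem:gen}, $Q=\varprojlim Q_a$ is finite projective over $A$. The map
$$
P=[\,Q\to A^l\to A^k\,]\longrightarrow C
$$
is a quasi-isomorphism, because on both sides cohomology commutes with the limit over $a$. Thus $C\in\Dperf(A)$.

\emph{Euler characteristic.} The map $A\to B_a$ is injective, so it kills no nonzero idempotent. Hence $Q$ has constant rank $l-k-\rk(D)$, and $\chi_A(C)=-\rk(D)$.

\emph{General $K$.} Put $\Ind D=\ZZ[\Gamma]\otimes_{\ZZ[\Gamma_K]}D$, where $f\in\Lambda_I$ acts by $f(g\otimes x)=g\otimes g^{-1}(f)x$. This is a projective $(\varphi,\Gamma)$-module of rank $[K:\Qp]\rk(D)$, on which $\varphi$ and $\psi$ act through the second factor. Both theorems hold for it.

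By \eqref{eq:index}, the ring $A_a[\Delta]$ is finite free over $\Lambda_{R,[\mu(a),\infty]}(\Gamma_K)$, with a set of coset representatives as a basis. The same holds in the limit over $a$. The smaller ring preserves each summand $g\otimes D_{[a,b]}$, because $R[\Gamma_K]$ is dense in it. So the complexes of $\psi-1$ for $\Ind D$, on $[a,b]$ and in the limit, are obtained from those for $D$ by a finite free extension of scalars. Over the smaller ring they are finite direct sums of copies of those for $D$.

Finite generation, coadmissibility and membership in $\Dperf$ are preserved by restriction of scalars along these finite free maps. They also pass to direct summands; for perfect complexes see \cite[Tag~0656]{Stacks}. Ranks and Euler characteristics can be computed after a faithfully flat extension. This proves both theorems for $D$.
\end{proof}

\subsection{Base change and the Herr complex}\label{sec:cor}
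We end with two consequences. The first is also in \cite{Jain}. The second is due to Bellovin \cite{Bel24}, and to \cite{KPX} when $p$ is invertible in $R$.

\begin{corollary}
Let $R\to R'$ be a map of pseudoaffinoid algebras, and let $D'$ be the base change of $D$. Then the natural map
$$
C_\psi^\bullet(D)\otimes^{\mathbf L}_{\Lambda_{R,(0,\infty]}(\Gamma_K)}\Lambda_{R',(0,\infty]}(\Gamma_K)\longrightarrow C_\psi^\bullet(D')
$$
is a quasi-isomorphism.
\end{corollary}

\begin{proof}
As above, we may take $K=\Qp$ and fix $e$. Normalize radii over $R'$ by the image of $u$, mark objects over $R'$ with a prime, and take $b$ small enough for both modules. The complex $L_a(C'_a)$ is the completed base change of $L_a(C_a)$ to $A'_a$. The homotopy equivalence in the proof of Proposition~\ref{prop:key}(1) therefore gives $A'_a\otimes^{\mathbf L}_{A_a}C_a\simeq C'_a$. In other words, $A'_a\otimes_AP\to C'_a$ is a quasi-isomorphism for every $a$. Now pass to the limit.
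\end{proof}

\begin{corollary}
The Herr complex $C^\bullet_{\psi,\Gamma_K}(D)$ lies in $\Dperf(R)$, and its Euler characteristic is $-[K:\Qp]\rk(D)$.
\end{corollary}

\begin{proof}
Put $\Lambda=\Lambda_{R,(0,\infty]}(\Gamma_K)$. Let $\gamma_K$ generate the torsion-free part of $\Gamma_K$, and let $e_0$ be the idempotent of the trivial character of its torsion subgroup. Then $[\,e_0\Lambda\xrightarrow{\gamma_K-1}e_0\Lambda\,]$ is a projective resolution of $R$, and its tensor product with $C_\psi^\bullet(D)$ is the Herr complex. So the Herr complex is $C_\psi^\bullet(D)\otimes_\Lambda^{\mathbf L}R$, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
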